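# Soft-Gluon Resummation for P-wave Quarkonium Hadroproduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Threshold resummation is derived for the channels in which a soft gluon turns an $S$-wave heavy-quark pair into a $P$-wave one: $q\bar q\to{}^3P_J^{[1,8]}$ and $gg\to{}^1P_1^{[1,8]}$. For those with no Born term, the three leading towers of logarithms are obtained in closed form, including their dependence on the NRQCD factorization scale. This fixes all plus-distributions at order $\alpha_s^4$. Soft exchange with the incoming partons mixes the $S$- and $P$-wave amplitudes and breaks the $2J+1$ rule that holds at threshold at order $\alpha_s^3$. The leading Coulomb singularities are also summed.

## 1 Introduction

A heavy quarkonium $H$ is produced in two steps. A $Q\overline Q$ pair is created at distances of order $1/m$, and it binds over much longer ones. Non-Relativistic QCD (NRQCD) [1] separates the two by writing

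$$
\sigma(H+X)=\sum_n\hat\sigma[n](\mu_\Lambda)\,\langle{\cal O}^H[n]\rangle^{(\mu_\Lambda)},\qquad n={}^{2S+1}L_J^{[c]},
\tag{1.1}
$$

where $c=1,8$ is the colour of the pair and $\mu_\Lambda$ is the NRQCD factorization scale. The coefficients for total hadroproduction, calculated to order $\alpha_s^3$ in [2], contain large logarithms when $x=4m^2/s\to1$.

Cacciari [3] resummed these logarithms for $gg\to{}^1S_0^{[1,8]},{}^3P_{0,2}^{[1,8]}$ and $q\bar q\to{}^3S_1^{[8]}$. He left open the case of $P$-waves in $q\bar q$ annihilation, where the Born term vanishes and soft emission factorizes onto an $S$-wave cross section. He also asked how $\mu_\Lambda$ and the Coulomb terms enter the resummation.

For $S$-waves the soft anomalous dimensions and soft functions are now known at two loops [4], and next-to-next-to-leading order cross sections have appeared [5]. For $P$-waves fed by $S$-waves, leading logarithms have been resummed in fragmentation at large transverse momentum [6]. We know of no resummation for the corresponding total cross sections. This paper provides it.

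Several ingredients are known at fixed order. The one-gluon soft limit of $P$-wave amplitudes is given in [2, 7]. The infrared mixing of $S$- and $P$-wave amplitudes occurs in $\chi_J\to e^+e^-$ [8] and in the two-loop $gg\to{}^3P_J$ form factor [9]. The two-loop NRQCD pole has been studied for one outgoing light-like Wilson line [10, 11]. We shall exponentiate the mixing, and show that the two-loop pole is unchanged by incoming partons and further radiation.

We take eikonal factorization and the expansion by regions [12] as given. We do not assume that eq. (1.1) holds to all orders, but check it for the poles that matter at our accuracy. Section 2 describes the soft limit and Section 3 the resummation. The results are in Sections 4 and 5.

## 2 Soft Limit and Next-to-leading Order Results

Let $M=2m$, $d=4-2\epsilon$ and $\bar\alpha(\mu)=\alpha_s(\mu)/\pi$. At one loop $d\bar\alpha/d\ln\mu=-\beta\bar\alpha^2$, with $\beta=11C_A/6-n_f/3$. The renormalization and collinear factorization scales are set to $M$, and $\bar\alpha$ alone means $\bar\alpha(M)$. We take moments $\hat\sigma_N=\int_0^1dx\,x^{N-1}\hat\sigma(x)$ and define

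$$
L=\ln N+\gamma_E,\qquad \mu_s=Me^{-L},\qquad \xi=\int_{\mu_s}^M\frac{d\mu}{\mu}\,\bar\alpha(\mu).
\tag{2.1}
$$

As in [2], $\hat\sigma[n]$ is averaged over the colour and polarization states of the pair. Singlet matrix elements are then those of [1] divided by $2N_c$.

The $S$-wave result of [3] can be written, to the same accuracy, as

$$
\hat\sigma_N[S^{[c]}]=\hat\sigma_0\Big[1+\bar\alpha\Big(A_{\rm tot}+\frac{\pi^2}{3}C_R\Big)\Big]
\exp\Big\{C_c\,\xi+4C_R\int_{\mu_s}^M\frac{d\mu}{\mu}\Big(\bar\alpha(\mu)+\frac K2\bar\alpha^2(\mu)\Big)\ln\frac{\mu}{\mu_s}\Big\}.
\tag{2.2}
$$

Here $C_R=C_F$ or $C_A$ for incoming quarks or gluons, $C_1=0$, $C_8=C_A$, and $K=(67/18-\pi^2/6)C_A-5n_f/9$. The Born coefficient $\hat\sigma_0$ and the constant $A_{\rm tot}$ are those of [2], in the convention of [3].

To state our accuracy, we assign to a term $\alpha_s^2\,\bar\alpha^kL^j$ of order $N^0$ the *rank* $2k-j$. A pole in $\epsilon$ counts as one power of $L$. Each rank is one tower of logarithms, and eq. (2.2) gives ranks 0, 1 and 2. Channels with no Born term start at rank 1, so their three leading towers have ranks 1, 2 and 3.

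We work in the rest frame of the pair. The incoming partons 1 and 2 move along $\pm z$, and the heavy quarks 3 and 4 have velocities $\pm\mathbf u$. The $P$-wave amplitude with orbital polarization $\mathbf e$ is obtained by applying $m^{-1}\mathbf e\cdot\partial/\partial\mathbf u$ at $\mathbf u=0$, before loop integration. The radiated energy is $\omega=m(1-x)$, so that $x^{N-1}\to e^{-\tau\omega}$ with $\tau=N/m$. Loop momenta can be hard, of order $m$, or soft, of order $\omega$. Momenta of order $\sqrt{m\omega}$ are treated in Section 5.

Soft gluons couple to four Wilson lines with colour generators $T_i$, where $\sum_iT_i=0$. Their product $W(\mathbf u)$ acts on a hard amplitude

$$
H(\mathbf u)=H_S+\mathbf u\cdot\mathbf H_P+\dots
$$

At $\mathbf u=0$ the heavy lines merge into a static line $\Phi$ with generator $T_3+T_4$. Displacing them by $\pm\mathbf ut$ inserts a field strength. With $D=T_3-T_4$ and incoming lines $Y_{1,2}$, we have $W=W_0+\mathbf u\cdot\mathbf W_1+\dots$, where

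$$
W_0={\rm T}\big[\Phi(\infty,0)Y_1Y_2\big],\qquad
\mathbf W_1=ig\int_0^\infty dt\,t\;{\rm T}\big[\Phi(\infty,t)\,\mathbf E^a(t)D^a\,\Phi(t,0)\,Y_1Y_2\big].
\tag{2.3}
$$

Such dipole operators are also used in [6, 10]. If $\Pi_{c'}$ projects the pair onto colour $c'$, the unsubtracted cross section is proportional to

$$
\frac1{m^2}\sum_Xe^{-\tau\omega_X}\Big|\langle X|\,\Pi_{c'}\,\mathbf e\cdot\big(W_0\mathbf H_P+\mathbf W_1H_S\big)|0\rangle\Big|^2 .
\tag{2.4}
$$

The dipole conserves spin, and $H_S$ has a Born term only for $q\bar q\to{}^3S_1^{[8]}$ and $gg\to{}^1S_0^{[1,8]}$. Our channels and those of [3] therefore exhaust the $S$- and $P$-waves with plus-distributions at order $\alpha_s^3$.

The amplitude for emitting one gluon, with polar angle $\theta$ and transverse polarization $\boldsymbol\varepsilon$, is

$$
\frac g\omega\Big[\frac{T_1\,\varepsilon_z}{1-\cos\theta}-\frac{T_2\,\varepsilon_z}{1+\cos\theta}+D\,\mathbf u\cdot\boldsymbol\varepsilon\Big]H(\mathbf u).
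\tag{2.5}
$$

Summing over polarizations and averaging over azimuth turns $\varepsilon_z\,\mathbf e\cdot\boldsymbol\varepsilon$ into $e_z(1-\cos^2\theta)$. This removes the collinear poles from the interference, whose angular average is $e_z\Omega$ with

$$
\Omega=(T_1-T_2)\cdot D .
$$

Virtual soft integrals are scaleless. The one-gluon terms of eq. (2.4) that contain a dipole are thus $1/m^2$ times

$$
2I\,e_z\,{\rm Re}\big[(\mathbf e\cdot\mathbf H_P)^\dagger\,\Pi_{c'}\Omega H_S\big]+\frac{d-2}{d-1}\,I\sum_cw_{cc'}\big|H_S^{[c]}\big|^2 .
\tag{2.6}
$$

Here $w_{cc'}$ is the value of $D^a\Pi_{c'}D^a$ on colour $c$, and in the $\overline{\rm MS}$ scheme

$$
I=g^2\!\int\!\frac{d^{d-1}k}{(2\pi)^{d-1}}\frac{e^{-\tau\omega}}{2\omega^3}
=\bar\alpha(\mu)\,\frac{e^{\gamma_E\epsilon}\,\Gamma(\frac32)\Gamma(-2\epsilon)}{\Gamma(\frac32-\epsilon)}(\mu\tau)^{2\epsilon}
=-\bar\alpha(\mu)\Big[\frac1{2\epsilon}+\ln\frac\mu{\mu_s}+1+O(\epsilon)\Big].
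\tag{2.7}
$$

The pole in the first term of eq. (2.6) cancels against the virtual correction to $\mathbf H_P$. The pole in the second is the NRQCD one. There the factor $(d-2)/(d-1)=\frac23(1-\epsilon/3+\dots)$ changes the constant 1 into $5/6$.

On the colour matrix of the pair, $D^a$ acts as the anticommutator with $t^a$. Its singlet–octet matrix element is $\sqrt{2/N_c}\,\delta^{ab}$ and its octet–octet one is $d^{abb'}$. With $B_F=(N_c^2-4)/(4N_c)$, this gives

$$
w_{11}=0,\qquad w_{18}=4C_F,\qquad w_{81}=2/N_c,\qquad w_{88}=4B_F .
\tag{2.8}
$$

For incoming quarks $T_1-T_2$ acts in the same way, up to signs, so that

$$
|\Omega_{18}|^2=\frac{16C_F^2}{N_c^2-1},\qquad|\Omega_{88}|^2=16B_F^2\qquad(q\bar q).
\tag{2.9}
$$

In this channel $\mathbf H_P$ starts at one loop. Helicity conservation requires $J_z=\pm1$, which excludes $J=0$. For $J=1,2$ the Appendix gives, at $\mu=M$,

$$
H_P^{(J)}=\frac{\bar\alpha}{\sqrt2}(1-\lambda_J)\,\Omega H_S,\qquad
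\lambda_1=1-\ln2,\qquad\lambda_2=\frac43(1-\ln2)-\frac{i\pi}3 .
\tag{2.10}
$$

For incoming gluons the Born amplitude is the abelian one times $\frac12\{t^a,t^b\}+\frac12u_z[t^a,t^b]$. For a spin singlet the abelian amplitude is even in $\mathbf u$, so the two terms give $H_S$ and $H_P^z$. The operator $\Omega$ is odd under exchange of the gluons, and it obeys $\Omega\,t^at^b=-N_ct^at^b-\delta^{ab}/2$ and $\Omega\,\delta^{ab}=-4[t^a,t^b]$. Hence

$$
\Omega H_S^{[1]}=-\frac4{N_c}H_P^z,\qquad\Omega H_S^{[8]}=-4B_FH_P^z,\qquad
|H_P^z|^2=\frac{N_c}{4B_F}\big|H_S^{[8]}\big|^2\qquad(gg).
\tag{2.11}
$$

This $H_P^z$ is a pure octet. Charge conjugation forbids a hard amplitude $gg\to{}^1P_1^{[1]}$ at any order.

## 3 Resummation

We first evolve the hard amplitude from $M$ down to $\mu_s$. It obeys $dH/d\ln\mu=\Gamma H$. Up to a multiple of the identity, the one-loop anomalous dimension is [13]

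$$
\Gamma=\bar\alpha(\mu)\Big[T_1\!\cdot\!T_2\Big(\ln\frac{\mu^2}{M^2}+i\pi\Big)+\sum_{i=3,4}\sum_{j=1,2}T_i\!\cdot\!T_j\ln\frac{m\mu}{2p_i\!\cdot\!p_j}-T_3\!\cdot\!T_4+O(\mathbf u^2)\Big].
\tag{3.1}
$$

The Coulomb phase is omitted, since it is not analytic in $\mathbf u$ and is absent from the hard region. We now use $p_3\cdot p_{1,2}=p_4\cdot p_{2,1}=m^2(1\mp u_z)$ and colour conservation to find

$$
\Gamma=\Gamma_R+\bar\alpha(\mu)\big(-\zeta\,\Pi_8+u_z\Omega\big),\qquad\zeta=\frac{C_A}2(1-i\pi).
\tag{3.2}
$$

The term $\Gamma_R$ is a multiple of the identity and does not depend on $\mathbf u$. Together with the evolution of the parton densities it produces the integral in eq. (2.2), which is therefore common to all partial waves.

With this factor removed, $dH_S/d\xi=\zeta\Pi_8H_S$ and $dH_P^z/d\xi=\zeta\Pi_8H_P^z-\Omega H_S$. The first equation gives $|e^{\zeta\xi}|^2=e^{C_A\xi}$ for an octet, as in eq. (2.2). The second gives

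$$
\begin{aligned}
\Pi_1H_P^z(\mu_s)&=\Pi_1\big[H_P^z-e^{\zeta\xi}F\,\Omega H_S^{[8]}\big],\\
\Pi_8H_P^z(\mu_s)&=e^{\zeta\xi}\,\Pi_8\big[H_P^z-\xi\,\Omega H_S^{[8]}-F\,\Omega H_S^{[1]}\big],
\end{aligned}
\qquad F=\frac{1-e^{-\zeta\xi}}{\zeta},
\tag{3.3}
$$

where the amplitudes on the right are taken at $\mu=M$.

The remaining logarithms come from gluons with energies well below $\mu_s$, that is, from late times in eq. (2.3). For these gluons the weight $e^{-\tau\omega}$ equals one, and they are summed inclusively. They see the pair, the incoming partons and all harder radiation as Wilson lines meeting at the origin [14]. We now show that the massless lines drop out of the evolution kernels we need.

Adding the attachments of a gluon to a massless line in the amplitude and in its conjugate makes the propagator retarded. In Feynman gauge it is then proportional to $\theta(y^0)(y^2)_+^{-1+\epsilon}/\Gamma(\epsilon)$. We integrate it along an outgoing ($+$) or incoming ($-$) line of direction $n$. Inside the future light cone of the origin the resulting field is

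$$
B^\mu(y)\propto\pm\,gT_j\,\frac{n^\mu}{n\cdot y}\,(y^2)^\epsilon .
\tag{3.4}
$$

At $\epsilon=0$ this is the gradient of $\ln n\cdot y$, a pure gauge.

At one loop, therefore, a dipole cannot be joined to a massless line. A gluon from such a line to $\Phi$ gives a colour rotation of the pair, which commutes with $\Pi_{c'}$ and cancels. Other gluons not attached to a dipole cancel by unitarity, and the contraction of $\mathbf E$ with $\Phi$ vanishes by rotational invariance. Only the exchange between the two dipoles survives. It replaces the $P$-wave projector by $S$-wave ones, which do not evolve further at one loop.

Consider next the two-loop kernel containing both dipoles. Once the harder radiation is integrated over, parity and axial symmetry make the orbital tensor symmetric, so we may take $\mathbf e$ real. The two dipoles then contain the same hermitian operator ${\cal E}^a=\int dt\,t\,\mathbf e\cdot\mathbf E^a(t)$, with a common smooth cutoff on $t$. Apart from exchanges that cancel by unitarity, massless lines enter in two ways:

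1. Each dipole sends a gluon to a massless line.
2. A single gluon leaves a massless line and ends either on the pair or on a three-gluon vertex joined to both dipoles.

In the first class, gluons ending on different lines give a product of one-loop factors, which vanishes. So does the part symmetric in $a,b$ when they end on the same line, since symmetrization removes the path ordering.

The antisymmetric part involves ${\cal E}^a{\cal E}^b$ only through the commutator $[{\cal E}^a,{\cal E}^b]$. The same holds for the three-gluon vertex in the second class. By causality, this commutator is fixed by the field equations in the causal diamond between the two times. The diamond lies inside the future light cone, and no massless line crosses it.

The first class therefore vanishes. The second class is the linear response of a gauge-covariant operator to $B^\mu$ inside the cone. Since that field is a pure gauge, the response is a colour rotation of the pair, and it cancels as before.

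In $d$ dimensions eq. (3.4) has a real field strength of order $\epsilon$. This could leave a pole only when multiplied by a double pole, which arises when one dipole acts much later than the other. The earlier dipole then gives a real one-loop coefficient. The later one gives the classical field times the explicit $\pm i$ of eq. (2.3) or its conjugate. The two orderings are imaginary and conjugate to each other, so they cancel.

The same reasoning applies to a single incoming line at rest, whose retarded field vanishes inside the cone at $\epsilon=0$. The kernel thus equals that of a static source whose colour changes from $c$ to $c'$. We write it as $\frac23w_{cc'}(\bar\alpha+\kappa_{cc'}\bar\alpha^2)$.

In the static problem the two dipoles are always joined by a gluon line. One further gluon gives a colour factor linear in $C_c$, $C_{c'}$ and $C_A$. For arbitrary representations we therefore have

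$$
\kappa_{cc'}=\kappa_0+\kappa_+(C_{c'}+C_c)+\kappa_-(C_{c'}-C_c).
$$

Two published results fix the coefficients. If $c=c'$ and $D$ is replaced by the generator, the insertion describes a cusp of small angle $\phi$. Its anomalous dimension has magnitude [15]

$$
\frac{\phi^2}{3}C_c\Big\{\bar\alpha+\bar\alpha^2\Big[\Big(\frac{47}{18}-\frac{\pi^2}6\Big)C_A-\frac{5}{18}n_f\Big]\Big\}.
$$

This gives $\kappa_0$ and $\kappa_+=0$. For $c=1$, $c'=8$, the chromoelectric spectral function exceeds that of an unchanged representation by the relative amount $\pi^2C_A\bar\alpha/2$ [16]. Hence

$$
\kappa_{cc'}=\Big(\frac{47}{18}-\frac{\pi^2}6\Big)C_A-\frac5{18}n_f+\frac{\pi^2}2\,(C_{c'}-C_c).
\tag{3.5}
$$

The full QCD calculation of gluon fragmentation in [11] provides an independent check. Our kernel implies a ratio $-2\kappa_{8c'}/\beta$ of the single to the double pole at two loops. This agrees with eqs. (3.9) and (3.10) of that paper for both colours.

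After $\overline{\rm MS}$ subtraction, the factor $\frac{d-2}{d-1}I$ in eq. (2.6) is therefore replaced by $\frac23U_{cc'}$, with

$$
U_{cc'}=\int_{\mu_\Lambda}^{\mu_s}\frac{d\mu}\mu\big[\bar\alpha(\mu)+\kappa_{cc'}\bar\alpha^2(\mu)\big]-\frac56\,\bar\alpha(\mu_s).
\tag{3.6}
$$

As in mass factorization, the counterterm multiplies the $S$-wave coefficient in $d$ dimensions, including its terms of order $\epsilon$.

It remains to count what has been left out. Ranks add in a product. A one-loop evolution step containing a dipole has no collinear logarithm and has rank 1, while a one-loop constant has rank 2. A two-loop step containing a dipole has rank 3, because a second logarithm would be a subdivergence, already generated by the one-loop kernels.

Without a Born term, the amplitude and its conjugate each need either a dipole or the constant (2.10). A two-loop step with only one dipole therefore first contributes at rank 4. Two-loop constants and the corrections to eq. (2.2) enter no earlier. The ingredients above thus give all terms of ranks 1, 2 and 3.

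## 4 Analytic Results

In $q\bar q$ annihilation the $S$-wave pair has $S_z=\pm1$. The term $U$ is isotropic in $\mathbf e$ and populates each $J$ in proportion to $2J+1$. The mixing term has $L_z=0$, so it populates $J=0,1,2$ with weights $0,\frac12,\frac12$.

At $\mu=\mu_s$ the interference in eq. (2.6) amounts to adding $-\bar\alpha\,\Omega H_S$ to $H_P^z$. Combined with eq. (2.10), this leaves the constant $\lambda_J$. We insert eqs. (2.8), (2.9), (3.3) and (3.6) and divide by the number of states. The result, correct through rank 3, is

$$
\boxed{\;\hat\sigma_N\big[q\bar q\to{}^3P_J^{[c]}\big]=\frac{8G_c}{3m^2}\;\hat\sigma_N\big[q\bar q\to{}^3S_1^{[8]}\big]\;\Big\{U_{8c}+\rho_JG_c\,\big|F_c+\bar\alpha\lambda_J\big|^2\Big\}\;}
\tag{4.1}
$$

where

$$
G_1=C_F,\quad G_8=B_F,\qquad F_1=F,\quad F_8=\xi,\qquad(\rho_0,\rho_1,\rho_2)=\big(0,\,3,\,\tfrac95\big).
$$

For the ${}^1P_1$ singlet there is no mixing, and to the same accuracy

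$$
\boxed{\;\hat\sigma_N\big[gg\to{}^1P_1^{[1]}\big]=\frac{8C_F}{3m^2}\;\hat\sigma_N\big[gg\to{}^1S_0^{[8]}\big]\;U_{81}\;}
\tag{4.2}
$$

The $\mu_\Lambda$ dependence of eq. (4.1) is cancelled in eq. (1.1) by the mixing

$$
\frac{d\langle{\cal O}^H[{}^3S_1^{[8]}]\rangle}{d\ln\mu_\Lambda}=\frac8{3m^2}\sum_{c,J}G_c\big[\bar\alpha(\mu_\Lambda)+\kappa_{8c}\bar\alpha^2(\mu_\Lambda)\big]\langle{\cal O}^H[{}^3P_J^{[c]}]\rangle ,
\tag{4.3}
$$

and similarly for eq. (4.2). The integral in $U$ thus moves the octet matrix element to the $N$-dependent scale $\mu_s$.

The second term of eq. (4.1) cannot be obtained by such a change of scale. It is independent of $\mu_\Lambda$, non-negative for real $N$, and absent for $J=0$. When $\alpha_sL\sim1$ it is of the same order as the first term. Spin symmetry makes the $\chi_J$ matrix elements proportional to $2J+1$, so this term raises the moments for $\chi_1$ and $\chi_2$ above the ratio $1:3:5$.

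The ${}^1P_1$ octet does have a Born term. Equations (2.11) and (3.3) give

$$
\begin{aligned}
m^2\hat\sigma_N\big[gg\to{}^1P_1^{[8]}\big]={}&\hat\sigma_N\big[{}^1S_0^{[8]}\big]\Big\{\frac{N_c}{12B_F}\Big|1+4B_F\xi+\frac{4F}{N_c}\Big|^2+\frac{8B_F}3U_{88}+\bar\alpha\,c_0\Big\}\\
&+\frac4{3N_c}\,\hat\sigma_N\big[{}^1S_0^{[1]}\big]\,U_{18}.
\end{aligned}
\tag{4.4}
$$

This fixes ranks 0 and 1. Rank 2 also needs the constant $c_0$, which follows from matching at order $\alpha_s^3$ and is not computed here. Relative to the Born term, the coefficient of $\bar\alpha L$ is $C_A+8(N_c^2-3)/N_c^3$, whereas the usual octet exponent would give $C_A$.

For $gg\to{}^3P_{0,2}^{[1,8]}$ the amplitude $H_S$ starts at one loop. The mixing then enters at rank 3, in line with the extra two-loop pole found in [9]. The formulas of [3] for these states are confirmed at their own accuracy.

We finally expand eqs. (4.1) and (4.2) to order $\alpha_s^4$. With $\ell=\ln(M/\mu_\Lambda)-5/6$,

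$$
U_{8c}=\bar\alpha(\ell-L)-\bar\alpha^2\Big[\frac\beta2L^2+\Big(\kappa_{8c}+\frac56\beta\Big)L+{\rm const}\Big]+O(\bar\alpha^3).
$$

Let ${\cal D}_k=[\ln^k(1-x)/(1-x)]_+$. Up to constants, the large-$N$ moments of ${\cal D}_0$, ${\cal D}_1$, ${\cal D}_2$ are $-L$, $L^2/2$ and $-L^3/3-\pi^2L/6$. We obtain

$$
\begin{aligned}
\hat\sigma(x)=\frac{8G_c\hat\sigma_0}{3m^2}\Big\{&\bar\alpha\big[{\cal D}_0+\ell\,\delta(1-x)\big]
+\bar\alpha^2\Big[6C_R\,{\cal D}_2+\big(4C_R\ell-2C_A-\beta+2\rho_JG_c\big){\cal D}_1\\
&+\Big(A_{\rm tot}-\frac{2\pi^2}3C_R-C_A\ell+\kappa_{8c}+\frac56\beta-2\rho_JG_c\,{\rm Re}\,\lambda_J\Big){\cal D}_0\Big]\Big\}.
\end{aligned}
\tag{4.5}
$$

Integrable terms and the term $\bar\alpha^2\delta(1-x)$ are omitted. Here $\hat\sigma_0$ and $A_{\rm tot}$ refer to the parent $S$-wave octet. For $gg\to{}^1P_1^{[1]}$ one sets $C_R=C_A$, $c=1$ and $\rho_J=0$.

## 5 Coulomb Terms

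Before it radiates, the $S$-wave pair has kinetic energy $\omega$. Coulomb exchange at momenta of order $\sqrt{m\omega}$ therefore belongs to the coefficient function, and each exchange gives a factor $\alpha_s/\sqrt{1-x}$. These terms can be summed with the dipole coupling of potential NRQCD [17]. Similar overlap integrals occur in the shape functions of [18].

The potential in colour $c$ is $-\alpha_sk_c/r$, with $k_c=C_F-C_c/2$. Set $p=\sqrt{-m\omega-i0}$ and

$$
\nu=\frac{m\alpha_sk_c}{2p}=\frac{i\alpha_sk_c}{2\sqrt{1-x}},
$$

and define $\nu'$ in the same way for the final colour $c'$. The pair propagates from the origin with the Coulomb Green function

$$
{\cal G}(r)=\frac{mp}{2\pi}\int_0^\infty ds\,e^{-pr(1+2s)}\Big(\frac{1+s}s\Big)^\nu .
\tag{5.1}
$$

The final state is the regular $P$-wave at zero energy. Its slope at the origin belongs to the matrix element and is set to one. The Schrödinger equation then gives

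$$
\psi=\mathbf e\cdot\mathbf r\sum_{n\ge0}\frac{3!\,(-2\nu'pr)^n}{n!\,(n+3)!}.
\tag{5.2}
$$

The amplitude is proportional to $\int d^3r\,\psi\,(\boldsymbol\varepsilon\cdot\mathbf r)\,{\cal G}$. We evaluate it for real $p>0$ and continue analytically. With $y=1/(1+2s)$,

$$
\int d^3r\,r^{n+2}{\cal G}=\frac{m\,(n+4)!}{p^{n+4}}\int_0^1dy\,y^{n+3}\Big(\frac{1+y}{1-y}\Big)^\nu .
$$

Summing over $n$ and dividing by the free value $6m/p^4$, we find that the lowest-order amplitude is multiplied by

$$
Z=\int_0^1dy\,\Big(\frac{1+y}{1-y}\Big)^\nu\frac d{dy}\big(y^4e^{-2\nu'y}\big).
\tag{5.3}
$$

For $x<1$ the leading Coulomb terms are thus summed by multiplying the $\bar\alpha{\cal D}_0$ term of eq. (4.5) by $|Z|^2$. To second order,

$$
Z=1+\tfrac83\nu-2\nu'+\tfrac23(1+8\ln2)\nu^2-(3+4\ln2)\nu\nu'+2\nu'^2+\dots
$$

Since $\nu$ and $\nu'$ are imaginary, $|Z|^2$ is even in $\alpha_s$:

$$
|Z|^2=1+\frac{\alpha_s^2}{1-x}\Big[k_c^2\Big(\frac{13}9-\frac83\ln2\Big)+k_ck_{c'}\Big(2\ln2-\frac76\Big)\Big]+\dots
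\tag{5.4}
$$

There is consequently no $(1-x)^{-3/2}$ term at order $\alpha_s^4$, and eq. (4.5) contains all the non-integrable terms at that order. Power singularities start at order $\alpha_s^5$. For an octet parent and $N_c=3$, the bracket in eq. (5.4) is $-0.060$ for a final singlet and $-0.005$ for a final octet. The logarithms of Section 4 dominate for $\alpha_s^2\ll1-x\ll1$.

This region does not alter the three towers. A single potential loop gives only half-integer powers of $1-x$. Integer powers first arise at relative order $\alpha_s^2$, from non-relativistic corrections of the type met in [19]. These have no one-loop subdivergence and carry at most one logarithm. As they multiply a term of rank 1, they start at rank 4.

## 6 Open Questions

The fourth tower requires the two-loop constant in eq. (2.4), the two-loop kernels with a single dipole, and the non-relativistic logarithms just mentioned. Our argument does not establish that the infrared poles of that rank, or of higher ones, can be absorbed in the matrix elements of eq. (1.1). The closed forms of Section 4 contain the whole series generated by the one-loop kernels, but we claim completeness only for the ranks stated.

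We have not carried out a numerical study. The Mellin inversion and the matching to fixed order can be done as in [3]. For charmonium $\mu_s$ reaches the non-perturbative region at moderate $N$, so bottomonium is the safer application.

## 7 Conclusions

We have extended threshold resummation for quarkonium hadroproduction to the $P$-wave channels whose soft limit involves an $S$-wave amplitude, including the $q\bar q$ case left open in [3]. Equations (4.1) and (4.2) give three towers of logarithms to all orders, and eq. (4.5) gives all plus-distributions at order $\alpha_s^4$.

Beyond the usual Sudakov factor, resummation moves the octet matrix element to the soft scale. It also generates a $P$-wave amplitude along the beam axis, which feeds $\chi_1$ and $\chi_2$ but not $\chi_0$. Coulomb exchange adds power singularities from order $\alpha_s^5$ onwards, and eq. (5.3) sums the leading ones.

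## Appendix A: The One-Loop Amplitude for $q\bar q\to{}^3P_J$

By charge conjugation only the box diagrams with symmetric colour contribute. Their colour factor is that of $\Omega H_S$, and their kinematic part is the QED amplitude of [8]. We recompute it to fix the constants in the scheme of eq. (2.7).

Set $m=1$, $p=(1,\mathbf 0)$ and $z=(0,\hat{\mathbf z})$, and give the gluons momenta $p\pm l$. The denominators are

$$
P_{1,2}=(p\pm l)^2,\qquad P_3=l^2-1,\qquad P_4=(z-l)^2 .
$$

For spin polarization $\eta$ and orbital polarization $e$, the heavy-quark trace is proportional to

$$
T_{\mu\nu}=\frac{\Delta_{\mu\nu}-e_\mu\eta_\nu-\eta_\mu e_\nu}{P_3}+\frac{2\,e\cdot l}{P_3^2}\big[(l-p)_\mu\eta_\nu+\eta_\mu(l+p)_\nu-g_{\mu\nu}\,\eta\cdot l\big].
\tag{A.1}
$$

Here $\Delta_{\mu\nu}$ is the determinant with rows $(p_\mu,\eta_\mu,e_\mu)$, $(p\cdot l,\eta\cdot l,e\cdot l)$ and $(p_\nu,\eta_\nu,e_\nu)$. One checks that $(p+l)^\mu T_{\mu\nu}=0$.

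We contract with $\bar v\gamma^\nu\gamma\cdot(z-l)\gamma^\mu u$ and average over the direction of $l_\perp$. In case I we take $e=z$ and $\eta$ transverse, and in case II the reverse. The coefficients of $2\bar v\gamma_\perp u$ are

$$
\begin{aligned}
n_{\rm I}&=\frac{P_4(P_3+2)}{P_3^2}-\Big(\frac{d-3}{d-2}+\frac12\Big)\frac{l_\perp^2}{P_3}+\frac{P_4\,l_\perp^2}{2P_3^2},\\
n_{\rm II}&=-\frac{P_4}{P_3}+\Big(\frac{d-3}{d-2}-\frac12\Big)\frac{l_\perp^2}{P_3}+\frac{P_4\,l_\perp^2}{2P_3^2}-\frac{4\,l_\perp^2}{(d-2)P_3^2},
\end{aligned}
\tag{A.2}
$$

where $l_\perp^2=(P_1P_2-2P_3P_4+P_4^2)/4$. They are to be integrated against $1/(P_1P_2P_4)$.

When $P_4$ is absent from the denominator, the angular average gives $P_4\to P_3$ and $P_4^2\to P_3^2+(P_3^2-P_1P_2)/(d-1)$. We also use $P_1+P_2=2(P_3+2)$. Writing $[f]=\mu^{2\epsilon}e^{\gamma_E\epsilon}\int d^dl/(i\pi^{d/2}f)$, we find up to $O(\epsilon)$

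$$
\begin{aligned}
{\cal I}_{\rm I}&=[P_1P_3^2]-\tfrac14\big([P_3P_4]-[P_1P_2]\big)+\tfrac1{12}\big([P_3^2]-[P_1P_2]\big),\\
{\cal I}_{\rm II}&=-\tfrac12[P_1P_2P_3]-\tfrac12[P_3^2P_4]+\tfrac1{12}\big([P_3^2]-[P_1P_2]\big).
\end{aligned}
\tag{A.3}
$$

After partial fractioning, one Feynman parameter suffices for each integral:

$$
[P_1P_3^2]=\frac1{2\epsilon}+\ln\mu,\qquad[P_3^2P_4]=-\ln2,\qquad[P_1P_2P_3]=\ln2-\frac{i\pi}2,
$$

$$
[P_3P_4]-[P_1P_2]=-i\pi,\qquad[P_3^2]-[P_1P_2]=2\ln2-2-i\pi .
$$

Therefore

$$
{\cal I}_{\rm II}=\frac{\ln2-1+i\pi}6,\qquad{\cal I}_{\rm I}=\frac1{2\epsilon}+\ln\frac\mu m+{\cal I}_{\rm II}.
\tag{A.4}
$$

Equation (3.2) fixes the common prefactor to be $\bar\alpha\,\Omega H_S$. The states $J=1,2$ are the combinations $({\cal I}_{\rm I}\mp{\cal I}_{\rm II})/\sqrt2$. Subtracting the pole and setting $\mu=2m$ gives eq. (2.10).

## References

[1] G.T. Bodwin, E. Braaten and G.P. Lepage, Phys. Rev. D51 (1995) 1125.

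[2] A. Petrelli, M. Cacciari, M. Greco, F. Maltoni and M.L. Mangano, Nucl. Phys. B514 (1998) 245.

[3] M. Cacciari, hep-ph/9910412.

[4] M. Beneke, P. Falgari and C. Schwinn, Nucl. Phys. B828 (2010) 69; M. Czakon, A. Mitov and G. Sterman, Phys. Rev. D80 (2009) 074017; M. Czakon and P. Fiedler, arXiv:1311.2541.

[5] S.Y. Klein, F. Maltoni, H.-S. Shao, L. Simon and G. Wang, arXiv:2611.03782; A. Huss, S.P. Mandal, M. Marcoli and M.A. Ozcelik, arXiv:2612.00159.

[6] H.S. Chung, U-R. Kim and J. Lee, Phys. Rev. Lett. 134 (2025) 071902 and arXiv:2602.12611; A.-P. Chen, J. Guo and Y.-Q. Ma, arXiv:2609.24674.

[7] A.H. Ajjath, H.-S. Shao and L. Simon, arXiv:2402.19221.

[8] J.H. Kühn, J. Kaplan and E.G.O. Safiani, Nucl. Phys. B157 (1979) 125; D. Yang and S. Zhao, arXiv:1203.3389; N. Kivel and M. Vanderhaeghen, arXiv:1509.07375.

[9] M.A. Ozcelik, arXiv:2501.04188.

[10] G.C. Nayak, J.-W. Qiu and G. Sterman, Phys. Rev. D72 (2005) 114012 and D74 (2006) 074007.

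[11] P. Zhang, C. Meng, Y.-Q. Ma and K.-T. Chao, JHEP 08 (2021) 111, arXiv:2011.04905.

[12] M. Beneke and V.A. Smirnov, Nucl. Phys. B522 (1998) 321.

[13] N. Kidonakis and G. Sterman, Nucl. Phys. B505 (1997) 321; T. Becher and M. Neubert, Phys. Rev. D79 (2009) 125004.

[14] S. Caron-Huot, JHEP 03 (2018) 036; T. Becher, M. Neubert, L. Rothen and D.Y. Shao, Phys. Rev. Lett. 116 (2016) 192001.

[15] G.P. Korchemsky and A.V. Radyushkin, Nucl. Phys. B283 (1987) 342; A. Grozin, J.M. Henn, G.P. Korchemsky and P. Marquard, JHEP 01 (2016) 140.

[16] M. Eidemüller and M. Jamin, hep-ph/9709419; B. Scheihing-Hitschfeld and X. Yao, arXiv:2306.13127.

[17] N. Brambilla, A. Pineda, J. Soto and A. Vairo, Nucl. Phys. B566 (2000) 275.

[18] X. Garcia i Tormo and J. Soto, Phys. Rev. D69 (2004) 114006.

[19] M. Beneke, A. Signer and V.A. Smirnov, Phys. Rev. Lett. 80 (1998) 2535; A. Czarnecki and K. Melnikov, Phys. Rev. Lett. 80 (1998) 2531.
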